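\documentclass[12pt]{amsart}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\bcal}{{\mathcal B}}
\newcommand{\dcal}{{\mathcal D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Inverse spectral problem: a variational proof]
{Inverse spectral problem for $\Z_2$-symmetric analytic domains:
a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Zelditch's theorem that a simply connected
analytic plane domain with a mirror symmetry reversing a bouncing ball
orbit is determined, within a generic class of such domains, by its
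Dirichlet or Neumann spectrum. Instead of computing the wave
invariants we compute their first variation. One variational identity
for the monodromy operator gives both the trace formula and the
dependence of the trace on the highest Taylor coefficients of the
boundary. Only principal symbols enter, and no layer potentials or
Feynman diagrams are needed. We also identify two resonant values of
the curvature, absent from the original list of exceptional values, at
which neither the original proof nor this one applies.
\end{abstract}

\maketitle

\section{Introduction}

One of the main positive results on hearing the shape of a drum is due
to Zelditch \cite{Z4}. It concerns analytic plane domains with a
mirror symmetry that reverses a bouncing ball orbit, and says that
under generic conditions the spectrum distinguishes any two of them.
The original proof calculates the top order part of every wave
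invariant of the orbit. It rests on the Balian--Bloch expansion
developed in \cite{Z2,Z3}, on a regularization of the singular
boundary integrals in that expansion, and on an enumeration of Feynman
diagrams. This paper gives a proof that needs none of these.

We compare two domains rather than reconstruct one, and there are
three ingredients. The first is a formula of Hadamard type for the
variation of the traces of powers of a monodromy operator (Proposition
\ref{VAR}). The operator is built from plane waves, and the formula
takes a few lines to prove. The second is that, for a dilation, the
same formula together with Rellich's identity shows these traces to be
spectral invariants (Theorem \ref{TRACE}). The third is to apply the
formula along the segment joining two boundary defining functions. Their
difference then appears as a \emph{factor} of the amplitude. If it
vanishes to high order, all lower order symbols are negligible, and
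what remains is two Gaussian moments (Proposition \ref{TOP}).

From the literature we use only the method of stationary phase, the
basic calculus of Fourier integral operators, and the
Melrose--Sj\"ostrand theorem on propagation of singularities.

\subsection{Statement of results}\label{SR}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and
outward unit normal $\nu$. Consider the eigenvalue problem
\[
-\Delta\phi_m=\lambda_m^2\phi_m\ \text{ in }\Omega,\qquad B\phi_m=0,
\]
where $Bu=u|_{\partial\Omega}$ (Dirichlet) or
$Bu=\partial_\nu u|_{\partial\Omega}$ (Neumann), and the $\phi_m$ are
real and orthonormal. As usual, $Lsp(\Omega)$ is the set of lengths of
closed trajectories of the generalized billiard flow, so that gliding
and grazing trajectories count. A length has multiplicity one if only
one closed trajectory has that length, up to time reversal.

A bouncing ball orbit $\gamma$ runs back and forth along a segment
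that crosses the interior of $\Omega$ and meets $\partial\Omega$
orthogonally at its two ends. Suppose that $\gamma$ has length $2L$
and is reversed by a reflection $\sigma$ preserving $\Omega$. We choose
coordinates in which the segment is $\{0\}\times[-L/2,L/2]$ and
$\sigma(x,y)=(x,-y)$. Near the endpoints the boundary consists of the
\emph{upper and lower arcs}
\[
y=\pm f(x),\qquad f(0)=L/2,\quad f'(0)=0 .
\]
Put $a=-2(1+Lf''(0))$. The linear Poincar\'e map $P_\gamma$ has trace
$a^2-2$. Thus $\gamma$ is degenerate if $a=\pm2$ and hyperbolic if
$|a|>2$. If $|a|<2$ it is elliptic, with eigenvalues $e^{\pm i\alpha}$,
where $a=-2\cos\frac\alpha2$.

Let $\dcal_{1,L}$ be the class of bounded simply connected plane
domains with real analytic boundary such that:
\begin{itemize}
\item[(i)] a reflection preserving $\Omega$ reverses a bouncing ball
orbit $\gamma$ of length $2L$;
\item[(ii)] the lengths $2L$ and $4L$ have multiplicity one in
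$Lsp(\Omega)$;
\item[(iii)] $a$ is not in the bad set
$\bcal=\{0,-1,\pm\sqrt2,\pm2\}$;
\item[(iv)] the endpoints of $\gamma$ are not vertices, that is,
$f'''(0)\neq0$.
\end{itemize}

\begin{theo}\label{ONESYM}
Two domains in $\dcal_{1,L}$ with the same Dirichlet spectrum, or with
the same Neumann spectrum, are congruent.
\end{theo}

This is \cite[Theorem 1.1]{Z4}. Some comments on the hypotheses are in
order.

\medskip
\noindent(a) The domains need not be convex, and $\gamma$ may be
elliptic or hyperbolic. In \cite{Z4} all the lengths $2rL$ are assumed
to have multiplicity one. Here nothing is assumed about $\gamma^r$ for
$r\ge3$.

\smallskip
\noindent(b) In \cite[\S1.2.3]{Z4} the bad set is \emph{defined} as
the set of $a$ for which the sequence $F_r$ of \eqref{FR} below is
constant in $r$. It is then \emph{listed} as $\{0,-1,\pm2\}$. The
values $\pm\sqrt2$ have to be added. At these values $F_r$ is constant
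wherever it is defined, and the argument of \cite{Z4} gives one
equation for two unknowns; see \S\ref{BADSET}.

If non-degeneracy of an elliptic orbit means $\alpha/\pi\notin\Q$, as
it does in \cite[\S6.7.1]{Z4}, these two values do not occur, and
Theorem \ref{ONESYM} contains the statement of \cite{Z4} in full. If
it means only that $1$ is not an eigenvalue of $P_\gamma$, as in
\cite[\S2]{Z4}, then that statement formally includes $a=\pm\sqrt2$.
We do not prove it for these two values, and we know of no proof.

\smallskip
\noindent(c) The companion results of \cite{Z4}, on domains with
corners and on dihedral symmetry, are not treated here.

\subsection{Overview}

A dilation reduces us to $L=1$, which we assume from now on.

To the germ $f$ and a large wave number $k$ we attach an operator $M$
that carries the boundary data of a wave from one arc to the other. We
put $Z_r(k)=\tr M^{2r}$. If the arc moves with outward normal velocity
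$w$, then
\[
\dot Z_r=2r\tr(Q_wJM^{2r}).
\]
Here $Q_w$ is the boundary operator in Hadamard's formula for the
variation of an eigenvalue, and $JM^{2r}$ is the response of the
boundary after $r$ round trips (\S\ref{MONO}). For a dilation, the
left side is $k\,\partial_kZ_r$, while the right side is, up to a
constant, the localized Fourier transform of
$\sum\lambda_m\sin t\lambda_m$. Hence $Z_1$ and $Z_2$ are spectral
invariants (\S\ref{WAVE}).

Their leading terms determine $f''(0)$. If $f_1-f_0$ vanishes to order
$2j-1$, the leading term of $Z_r[f_1]-Z_r[f_0]$ is a linear form in the
next two Taylor coefficients of $f_1-f_0$ (\S\ref{HIGH}). The forms for
$r=1$ and $r=2$ are independent, and the theorem follows by induction
(\S\ref{PROOF}).

\subsection{Related results}

\noindent{\bf (i)} The plan of recovering Taylor coefficients in pairs
by comparing iterates of $\gamma$ is Zelditch's, and Proposition
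\ref{TOP} is a difference form of \cite[Theorem 5.1 and its
corollary for symmetric domains]{Z4}. The calculation with $r=1,2$ in
Lemma \ref{HESS}(ii) is in \cite[\S6.7.2]{Z4}, where it is credited to
Hezari and to the referee. Hezari and Zelditch \cite{HZ3} noticed that
$P_\gamma$ determines only $a^2$, and closed this gap with the Maslov
index. Lemma \ref{HESS}(i) is their argument. They also work with $2L$
and $4L$ only. The case of two symmetries was settled earlier in
\cite{Z1,ISZ}.

\smallskip
\noindent{\bf (ii)} Trace formulae in terms of a monodromy operator
are due to Sj\"ostrand and Zworski \cite{SZ}; see also \cite{ISZ} and
the transfer operator of \cite{Bo}. For bouncing ball orbits, Hezari
and Zelditch \cite{HZ1} construct such an operator from layer
potentials. This simplifies the remainder estimates of
\cite{Z2,Z3,Z4}, but the invariants are still extracted from the full
amplitude by diagrams.

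\smallskip
\noindent{\bf (iii)} Hadamard's formula was applied to the wave trace
in \cite{HZ2}. Vig \cite{V} used dilation to move the wave trace to
the boundary. The construction by repeated reflection in
\S\ref{WAVE} is that of Chazarain \cite{Ch} and Guillemin--Melrose
\cite{GM}, and expanding a reflected wave in plane waves goes back to
Rayleigh. What we add is the use of one variational identity, for
germs of boundaries, in place of both the trace formula and the
diagrammatic analysis.

\section{Billiards and the length functional}\label{LENGTH}

The distance from the point of the upper arc over $x$ to the point of
the lower arc over $x'$ is
\[
\ell(x,x')=\sqrt{(x-x')^2+(f(x)+f(x'))^2}.
\]
The length functional of $\gamma^r$ is
$\lcal_r(x)=\sum_{p=1}^{2r}\ell(x_p,x_{p+1})$, with $x_{2r+1}=x_1$.
Since $f(0)=\frac12$ and $f'(0)=0$, we have
$\ell=f(x)+f(x')+\frac12(x-x')^2$ up to terms of order four. Therefore
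\begin{equation}\label{TAYLOR}
\lcal_r(x)=2r+\tfrac12\langle H_rx,x\rangle+2c\sum_{p=1}^{2r}x_p^3
+O(|x|^4),\qquad c=\tfrac16f'''(0),
\end{equation}
where $H_r=-(aI+U+U^{-1})$ and $U$ is the cyclic shift of $\R^{2r}$.

Suppose that $H_r$ is invertible, and write $H_r^{-1}=(h_r^{pq})$. This
matrix commutes with $U$, so its diagonal entries have a common value
$h_r$. The vector $(1,\dots,1)$ is an eigenvector, so
\begin{equation}\label{ROW}
\sum_qh_r^{1q}=-\frac1{a+2}.
\end{equation}
When $h_r\ne0$ we put
\begin{equation}\label{FR}
F_r=h_r^{-2}\sum_q(h_r^{1q})^3 .
\end{equation}

\begin{lem}\label{HESS}
Let $a\notin\{0,\pm2\}$. Then $H_1$ and $H_2$ are invertible, and:
\begin{itemize}
\item[(i)] $a$ is determined by the two numbers
$e^{i\pi\sgn H_r/4}|\det H_r|^{-1/2}$, $r=1,2$;
\item[(ii)] if $a\notin\bcal$, then $h_1\ne0$, $h_2\neq0$ and
$F_1\ne F_2$.
\end{itemize}
\end{lem}

\begin{proof}
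The eigenvalues of $H_1$ are $-a\pm2$, and those of $H_2$ are
$-a\pm2,-a,-a$. So $\sgn H_1$ is $2$, $0$ or $-2$ according as $a<-2$,
$|a|<2$ or $a>2$. In the middle case $\sgn H_2=-2a/|a|$. Thus the two
phases tell us which component of $\R\setminus\{0,\pm2\}$ contains $a$.
On each component $|\det H_1|=|a^2-4|$ is strictly monotone. This
proves (i).

The first rows of $H_1^{-1}$ and $H_2^{-1}$ are
\[
\frac{(-a,\ 2)}{a^2-4}\qquad\text{and}\qquad
\frac{(2-a^2,\ a,\ -2,\ a)}{a(a^2-4)} .
\]
Hence $h_1h_2\ne0$ if $a^2\ne2$, and then
\[
F_2-F_1=\frac{-a^5+6a^3+2a^2-12a}{(a^2-2)^2(a^2-4)}
-\frac{8-a^3}{a^2(a^2-4)}
=\frac{2(a-2)^2(a+1)}{a^2(a^2-2)^2}. \qedhere
\]
\end{proof}

\section{The monodromy operator and its variation}\label{MONO}

The constructions of this section involve only a smooth germ $f$ with
$f(0)>0$ and $f'(0)=0$, and no domain. Explicit leading terms are
stated for $f(0)=\frac12$.

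\subsection{Conventions}

We use semiclassical operators in one variable with parameter
$1/k\to0^+$. They are considered microlocally near the origin of
$T^*\R$ and modulo $O(k^{-\infty})$. Amplitudes are classical: up to a
power of $k$, they have expansions $b\sim\sum_{n\geq0}b_nk^{-n}$. We
need the following standard consequences of stationary phase
\cite{GS,Zw}. Let $A$ have kernel $e^{ik\Phi(x,\xi)}b(x,\xi,k)$, where
$\partial_x\partial_\xi\Phi\ne0$ and the leading term of $b$ does not
vanish.
\begin{itemize}
\item $A$ has a microlocal inverse with kernel
$\frac k{2\pi}e^{-ik\Phi}\beta$, where $\beta$ has leading term
$|\partial_x\partial_\xi\Phi|/b$.
\item If $A'$ has kernel $e^{ik\Phi}b'$, then $A'A^{-1}$ is a
pseudodifferential operator. Its principal symbol at
$(x,\partial_x\Phi)$ is the leading term of $b'/b$.
\item Composing $A'$ on either side with a pseudodifferential operator
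preserves the phase, and multiplies the leading amplitude by the
principal symbol.
\end{itemize}
These constructions are smooth in parameters, and the expansions may
be differentiated in $k$ and in the parameters.

We give weight $1$ to the variables $x,x',x_p,\xi$, and weight $2$ to
$k^{-1}$. The symbol $O_N$ stands for an amplitude
$\sum_{n\ge0}b_nk^{-n}$ whose Taylor series at the origin contains only
terms of weight at least $N$.

\subsection{Plane waves and the monodromy operator}

Along with $B$ we use the complementary boundary operator
\[
Cu=-\partial_\nu u\quad\text{(Dirichlet)},\qquad
Cu=u\quad\text{(Neumann)}.
\]
In this section $B$ and $C$ are taken on the upper arc, parametrized
by $x$. Let $\omega(\xi)=\sqrt{1-\xi^2}$. For $v$ supported near
$\xi=0$, the functions
\[
W_\pm v(x,y)=\int e^{ik(x\xi\pm y\omega(\xi))}v(\xi)\,d\xi
\]
solve $(\Delta+k^2)u=0$ exactly. With the time factor $e^{-ikt}$, the
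wave $W_+v$ travels up and its mirror image $W_-v$ travels down.

The operators $B_\pm=BW_\pm$ have kernels $e^{ik\Phi_\pm}b_\pm$, where
\[
\Phi_\pm=x\xi\pm f(x)\omega(\xi),\qquad
\partial_x\partial_\xi\Phi_\pm=1\mp f'\xi/\omega=1+O_2 .
\]
The amplitude $b_\pm$ is $1$ in the Dirichlet case. In the Neumann case
it is
\[
ik(\pm\omega-f'\xi)(1+f'^2)^{-1/2}=\pm ik(1+O_2).
\]
So $B_\pm$ are microlocally invertible, and $V_\pm g=W_\pm B_\pm^{-1}g$
is the wave, travelling up or down, whose data on the upper arc are
$g$. Define
\[
M=-B_+B_-^{-1},\qquad J=C(V_--V_+).
\]

\begin{lem}\label{KERNEL}
The kernel of $M$ is $e^{ik\ell}$ times a classical amplitude, and $J$
is a pseudodifferential operator. If $f(0)=\frac12$, then
\[
M(x,x')=\epsilon\Big(\frac k{2\pi i}\Big)^{1/2}e^{ik\ell(x,x')}(1+O_2).
\]
In the Dirichlet case $\epsilon=-1$ and $J$ has symbol $2ik(1+O_2)$.
In the Neumann case $\epsilon=1$ and $J$ has symbol $2ik^{-1}(1+O_2)$.
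\end{lem}

\begin{proof}
By the formula for $B_-^{-1}$,
\[
M(x,x')=\frac{\epsilon k}{2\pi}\int
e^{ik[(x-x')\xi+(f(x)+f(x'))\omega(\xi)]}(1+O_2)\,d\xi .
\]
The phase is stationary at $\xi=(x-x')/\ell$, with critical value
$\ell$. Its second derivative there is $-(f(x)+f(x'))\omega^{-3}$,
which is $-1+O_2$ if $f(0)=\frac12$. Stationary phase gives the
statements about $M$.

The operator $CW_\pm$ has the same phase as $B_\pm$. The ratio of their
amplitudes is $\mp ik(1+O_2)$ in the Dirichlet case and
$\pm(ik)^{-1}(1+O_2)$ in the Neumann case. This gives the statements
about $J=CW_-B_-^{-1}-CW_+B_+^{-1}$.
\end{proof}

Suppose that the Hessian $H_r$ of $\lcal_r$ at $0$ is invertible. For
operators $A_1,\dots,A_{2r}$ with phase $\ell$, put
\[
\tr(A_1\cdots A_{2r})=\int\prod_{p=1}^{2r}A_p(x_p,x_{p+1})\,\chi(x)\,dx,
\]
where the cutoff $\chi$ equals $1$ near $0$ and has small support. The
phase of this integral is $\lcal_r$, and $0$ is an isolated critical
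point. So modulo $O(k^{-\infty})$ the integral is independent of
$\chi$, and is the trace of the product composed with a microlocal
cutoff to the origin. It is invariant under cyclic permutation of the
factors. We set
\[
Z_r(k)=Z_r[f](k)=\tr M^{2r}.
\]
For $f(0)=\frac12$, stationary phase gives a complete expansion
\begin{equation}\label{LEAD}
Z_r\sim D_r(k)\Big(1+\sum_{n\ge1}z_{r,n}k^{-n}\Big),\qquad
D_r(k)=\frac{i^{-r}e^{2irk}e^{i\pi\sgn H_r/4}}{|\det H_r|^{1/2}} .
\end{equation}

\subsection{The variational formula}

Let $\partial_q$ denote differentiation in arc length. For a function
$w$ on the boundary put
\[
Q_w=w\quad\text{(Dirichlet)},\qquad
Q_w=k^2w+\partial_q\,w\,\partial_q\quad\text{(Neumann)}.
\]

\begin{prop}\label{VAR}
Let $f_s$ be a smooth family of germs with $f_s(0)>0$, $f_s'(0)=0$ and
$H_r$ invertible. Let $\rho=\partial_sf_s$, and let
$w=\rho\,(1+f_s'^2)^{-1/2}$ be the outward normal velocity of the arc.
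Then
\[
\partial_sZ_r=2r\tr(Q_wJM^{2r}).
\]
\end{prop}

\begin{proof}
A dot denotes $\partial_s$. Fix a value of $s$, write $f=f_s$, and let
$u=(V_--V_+)g$. Then $(\Delta+k^2)u=0$, $Bu=0$ and $Cu=Jg$. We hold $u$
fixed, move the arc, and claim that
\begin{equation}\label{HAD}
\dot Bu=-Q_wCu .
\end{equation}
In the Dirichlet case $\nabla u$ is normal to the arc, so
$\dot Bu=\rho u_y=w\,\partial_\nu u$, as claimed. In the Neumann case
$(1+f'^2)^{1/2}Bu=u_y-f'u_x$ at $(x,f(x))$. Since $Bu=0$,
\[
(1+f'^2)^{1/2}\dot Bu=\rho u_{yy}-\rho f'u_{xy}-\rho'u_x
=-k^2\rho u-\frac d{dx}\big(\rho\,u_x(x,f(x))\big).
\]
Now $\nabla u$ is tangent to the arc, so $\rho u_x=w\,\partial_qu$.
Dividing by $(1+f'^2)^{1/2}$ gives \eqref{HAD}.

Let $E_\pm=\dot B_\pm B_\pm^{-1}$; these are pseudodifferential
operators. Since $W_\pm$ do not depend on $s$, we have
$\dot Bu=(E_--E_+)g$. So \eqref{HAD} says that $E_+-E_-=Q_wJ$.
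Differentiating $M=-B_+B_-^{-1}$ gives $\dot M=E_+M-ME_-$. By
cyclicity,
\[
\dot Z_r=2r\tr(\dot MM^{2r-1})=2r\tr\big((E_+-E_-)M^{2r}\big).\qedhere
\]
\end{proof}

\begin{cor}\label{DIL}
Let $X=(x,y)$ be the position vector and $w=X\cdot\nu$. Then
$k\,\partial_kZ_r=2r\tr(Q_wJM^{2r})$.
\end{cor}

\begin{proof}
Take $f_s(x)=e^sf(e^{-s}x)$. At $s=0$ we have $\rho=f-xf'$, so
$w=X\cdot\nu$. The substitution $x\mapsto e^sx$ conjugates the operator
$M$ for $f_s$ at wave number $k$ to the operator $M$ for $f$ at wave
number $e^sk$. Hence $Z_r[f_s](k)=Z_r[f](e^sk)$. Differentiate at
$s=0$.
\end{proof}

\section{Wave trace invariants}\label{WAVE}

\begin{theo}\label{TRACE}
Let $\Omega$ and $\gamma$ be as in \S\ref{SR}, with $L=1$. Suppose that
$H_r$ is invertible and that $2r$ has multiplicity one in
$Lsp(\Omega)$. Let $\psi\in C_0^\infty(\R)$ equal $1$ near $2r$ and be
supported sufficiently close to $2r$. Then, as $k\to+\infty$,
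\[
\int e^{ikt}\psi(t)\sum_m2\lambda_m\sin(t\lambda_m)\,dt
=\frac kr\,\partial_kZ_r+O(k^{-\infty}).
\]
Consequently the spectrum determines the expansion \eqref{LEAD}.
\end{theo}

\begin{proof}
The last assertion follows from the formula, because $\partial_k$ is
injective on formal series $e^{2irk}\sum_{n\geq 0}b_nk^{-n}$. To prove
the formula we let $B$, $C$ and $Q_w$ act on all of $\partial\Omega$,
and take $w=X\cdot\nu$.

\smallskip
\noindent{\it Step 1: Reduction to the boundary.}
If $-\Delta\phi=\lambda^2\phi$, the vector field
\[
2(X\cdot\nabla\phi)\nabla\phi+(\lambda^2\phi^2-|\nabla\phi|^2)X
\]
has divergence $2\lambda^2\phi^2$. For either boundary condition, the
divergence theorem therefore gives Rellich's identity \cite{R},
\[
\int_{\partial\Omega}(Q_wC\phi_m)\,C\phi_m\,dq=2\lambda_m^2
\qquad(\text{with }k=\lambda_m\text{ in }Q_w).
\]
Consider the distribution
\[
K(t,q,q')=\sum_m\frac{\sin t\lambda_m}{\lambda_m}\,
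C\phi_m(q)\,C\phi_m(q'),
\]
where the quotient means $t$ if $\lambda_m=0$. Read $k^2$ in $Q_w$ as
$-\partial_t^2$, and let $\Tr$ denote integration over the diagonal of
$\partial\Omega$. Then
\begin{equation}\label{RELLICH}
\Tr Q_wK(t)=\sum_m2\lambda_m\sin(t\lambda_m).
\end{equation}

The kernel $K$ describes the response of the boundary. Indeed, let $u$
solve
\begin{equation}\label{MIXED}
(\partial_t^2-\Delta)u=0\ \text{ in }\R\times\Omega,\qquad Bu=g,\qquad
u=0\ \text{ for }t\ll0 .
\end{equation}
By Green's formula, $u_m(t)=\int_\Omega u\phi_m$ satisfies
$u_m''+\lambda_m^2u_m=\int_{\partial\Omega}g\,C\phi_m\,dq$. So at times
later than the support of $g$ we have $Cu(t)=\int K(t-t')g(t')\,dt'$.

\smallskip
\noindent{\it Step 2: Localization at $\gamma$.}
By the theorem of Melrose and Sj\"ostrand \cite{MS} (see also
\cite[Chapter 24]{Ho}), singularities in the Dirichlet or Neumann
problem \eqref{MIXED} travel from $WF(g)$ along generalized billiard
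trajectories. In terms of the kernel this says the following. If $t>0$
and $(t,\tau;q,\eta;q',-\eta')\in WF(K)$, then $\tau\neq0$, and a
generalized trajectory of length $t$ runs from $q'$ to $q$ with initial
and final tangential velocities $-\eta'/\tau$ and $-\eta/\tau$. The
frequencies of interest have $\tau=-k<0$.

Let $\Pi$ be a properly supported pseudodifferential cutoff on
$\R\times\partial\Omega$ that commutes with translations in $t$. We take
it to be the identity microlocally near the covectors with $\tau<0$ and
$\eta=0$ over the two endpoints of $\gamma$, and to be microlocally
supported close to them. After Fourier transformation in $t$, it is a
semiclassical cutoff to the origin of $T^*\R$ on each arc.

Only points of $WF(K)$ with $(q,\eta)=(q',\eta')$ contribute to the wave
front set of a trace, and these come from closed trajectories. The only
closed trajectory of length $2r$ is $\gamma^r$, and there $I-\Pi$
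vanishes microlocally. So $\Tr Q_wK(I-\Pi)$ has no wave front set at
$t=2r$, $\tau<0$. Wave front sets are closed, so for $\psi$ of small
support this term contributes $O(k^{-\infty})$. We may therefore
replace $K$ by $K\Pi$ in \eqref{RELLICH}.

\smallskip
\noindent{\it Step 3: Reflected waves.}
Let $g$ be the image under $\Pi$ of data supported on the upper arc at
times near $0$, and let $\hat g(k)=\int e^{ikt}g\,dt$. For
$0\le n\le2r$ put
\[
\hat u_n=V_-M^n\hat g\quad(n\text{ even}),\qquad
\hat u_n=(V_-M^n\hat g)\circ\sigma\quad(n\text{ odd}).
\]
For any $h$ we have
\begin{equation}\label{MIRROR}
(V_-h)\circ\sigma=W_+B_-^{-1}h=-V_+Mh .
\end{equation}
Identify the two arcs by $\sigma$. Then $\hat u_n$ has $B$-data
$M^n\hat g$ on the arc that it leaves, and $-M^{n+1}\hat g$ on the arc
that it reaches. The latter data are cancelled by those of
$\hat u_{n+1}$.

Transform back to $t$, using large $k>0$ only. Each $u_n$ solves the
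wave equation. Fix a thin rectangle around the segment that meets
$\overline\Omega$ only in the region between the arcs. If the support
of $\Pi$ is small, then in this region $u_n$ is singular only along
rays very close to the segment, and only at times close to $[n,n+1]$.
So we can cut off $\sum u_n$ to the rectangle at the cost of smooth
errors. For $t<2r+\frac12$ the result satisfies \eqref{MIXED} up to
smooth errors. By regularity for the mixed problem, it differs from the
true solution by a smooth function.

Near $t=2r$ the only terms singular on the upper arc are $u_{2r-1}$ and
$u_{2r}$. By \eqref{MIRROR},
\[
C(\hat u_{2r-1}+\hat u_{2r})=C(V_--V_+)M^{2r}\hat g=JM^{2r}\hat g .
\]
Thus near $t=2r$, and modulo a smooth kernel, the part of $K\Pi$ from
the upper arc to itself is the inverse Fourier transform of
$JM^{2r}\Pi$. By symmetry the lower arc contributes equally to the
trace. So near $t=2r$, and modulo smooth functions, $\Tr Q_wK\Pi$ is
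the inverse Fourier transform of $2\tr(Q_wJM^{2r})$.

This last function is $e^{2irk}$ times a symbol. Its inverse Fourier
transform is singular only at $t=2r$, where $\psi\equiv1$. Hence the
integral in the theorem equals $2\tr(Q_wJM^{2r})+O(k^{-\infty})$, and
Corollary \ref{DIL} completes the proof.
\end{proof}

\section{Highest derivative terms}\label{HIGH}

\begin{prop}\label{TOP}
Let $f_0,f_1$ be smooth germs with value $\frac12$ and derivative $0$
at the origin. Suppose that, for some $j\ge2$,
\[
\rho:=f_1-f_0=\rho_{2j-1}x^{2j-1}+\rho_{2j}x^{2j}+O(x^{2j+1}).
\]
The two germs then have the same $a$ and $H_r$. Assume that $H_r$ is
invertible and that $h_r\ne0$. Let $c_0,c_1$ be the coefficients of
$x^3$ in $f_0,f_1$. Then
\[
Z_r[f_1]-Z_r[f_0]=4ir\,(2j-1)!!\,(ih_r)^j\,k^{1-j}D_r(k)\,
\big(S_r+O(k^{-1})\big),
\]
where
\[
S_r=\rho_{2j}+(c_0+c_1)\,\rho_{2j-1}
\Big(\frac3{a+2}-(2j-2)F_r\Big).
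\]
\end{prop}

\begin{proof}
Apply Proposition \ref{VAR} to $f_s=f_0+s\rho$, $0\le s\le1$. Along this
family $H_r$ and $D_r$ are constant, and the cubic coefficient is
$c_s=(1-s)c_0+sc_1$. All estimates below are uniform in $s$.

We have $w=\rho+O_{2j+1}$. By Lemma \ref{KERNEL}, for either boundary
condition, the kernel of $Q_wJM$ is
\[
2ik\,\epsilon\Big(\frac k{2\pi i}\Big)^{1/2}e^{ik\ell(x,x')}
\big(\rho(x)+O_{2j+1}\big).
\]
In the Dirichlet case this is immediate. In the Neumann case write
\[
k^{-2}Q_w=w+w\,(k^{-1}\partial_q)^2
+(k^{-1}\partial_qw)\,k^{-1}\partial_q .
\]
Since $\partial_x\ell=O_1$, the operator $k^{-1}\partial_q$ raises the
weight of the amplitude by at least $1$. Also $w=O_{2j-1}$ and
$k^{-1}\partial_qw=O_{2j}$. So the last two terms contribute
$O_{2j+1}$.

Each of the other $2r-1$ factors $M$ has amplitude
$\epsilon(k/2\pi i)^{1/2}(1+O_2)$. Hence
\begin{equation}\label{DS}
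\partial_sZ_r=4irk\Big(\frac k{2\pi i}\Big)^r\int e^{ik\lcal_r(x)}
\big(\rho(x_1)+O_{2j+1}\big)\chi(x)\,dx .
\end{equation}

We evaluate this by stationary phase \cite[Theorem 7.7.5]{Ho}. The rule
is to expand the amplitude, and the exponential of the terms of degree
at least $3$ in $ik\lcal_r$, in Taylor series. One then replaces each
monomial in $x$ by its Gaussian moment $\langle\,\cdot\,\rangle$, formed
with the covariance
\[
\langle x_px_q\rangle=ih_r^{pq}/k .
\]
The result is multiplied by the Gaussian integral, which together with
$(k/2\pi i)^r$ gives $D_r(k)$. A term of weight $N$ contributes
$O(k^{-N/2})$, and contributes nothing if $N$ is odd.

By \eqref{TAYLOR}, the exponential is $1+2ic_sk\sum_qx_q^3$ plus terms
of weight at least $2$. The terms of even weight at most $2j$ in
\eqref{DS} are therefore just
\[
\rho_{2j}\,x_1^{2j}+2ic_sk\,\rho_{2j-1}\sum_qx_1^{2j-1}x_q^3 .
\]
Their moments are
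\begin{align*}
\langle x_1^{2j}\rangle&=(2j-1)!!\,(i/k)^j\,h_r^j,\\
\langle x_1^{2j-1}x_q^3\rangle&=(2j-1)!!\,(i/k)^{j+1}
\big(3h_r^j\,h_r^{1q}+(2j-2)h_r^{j-2}(h_r^{1q})^3\big).
\end{align*}
In the second line, the two terms count the pairings in which one,
respectively all three, of the factors $x_q$ are paired with factors
$x_1$. Summing over $q$ and using \eqref{ROW} and \eqref{FR}, we obtain
\begin{multline*}
\partial_sZ_r=4ir\,(2j-1)!!\,(ih_r)^jk^{1-j}D_r(k)\\
\times\Big(\rho_{2j}+2c_s\rho_{2j-1}\Big(\frac3{a+2}-(2j-2)F_r\Big)
+O(k^{-1})\Big).
\end{multline*}
Now integrate in $s$, noting that $\int_0^12c_s\,ds=c_0+c_1$.
\end{proof}

The intermediate germs $f_s$ need not bound any domain. No hypothesis
on a length spectrum is needed for them.

\section{Proof of Theorem \ref{ONESYM}}\label{PROOF}

Let $\Omega_0,\Omega_1\in\dcal_{1,1}$ be isospectral. Place them as in
\S\ref{SR}, with defining functions $f_0,f_1$. By (iv), after
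reflecting either domain in the $y$-axis if necessary, we may assume
that the cubic coefficients $c_0$ and $c_1$ are both positive.

By (ii), (iii) and Theorem \ref{TRACE}, $Z_r[f_0]$ and $Z_r[f_1]$ have
the same expansion for $r=1,2$. Comparing the leading terms
\eqref{LEAD} and applying Lemma \ref{HESS}(i), we see that the two
domains have the same $a$. Thus $\rho=f_1-f_0=O(x^3)$.

Suppose that $\rho=O(x^{2j-1})$ for some $j\ge2$. By Lemma
\ref{HESS}(ii), Proposition \ref{TOP} applies for $r=1,2$, and gives
$S_1=S_2=0$. Subtracting,
\[
(2j-2)(c_0+c_1)(F_2-F_1)\,\rho_{2j-1}=0 .
\]
Since $c_0+c_1>0$ and $F_1\ne F_2$, we get $\rho_{2j-1}=0$. Then
$S_1=0$ gives $\rho_{2j}=0$. So $\rho=O(x^{2j+1})$, and by induction
$\rho$ vanishes to infinite order.

By analyticity $f_0=f_1$ near $0$. The boundaries of $\Omega_0$ and
$\Omega_1$ are thus analytic Jordan curves with an arc in common. They
coincide, and $\Omega_0=\Omega_1$. \qed

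\subsection{The bad set}\label{BADSET}

It remains to justify comment (b) of \S\ref{SR}. Nothing here is used
in the proof above.

Let $a=-2\cos\theta$ with $0<\theta<\pi$. Then $H_r$ is invertible
exactly when $\sin r\theta\ne0$. In that case, as one checks by applying
$H_r$,
\[
h_r^{1,1+d}=-\frac{\cos((r-d)\theta)}{2\sin\theta\,\sin r\theta},
\qquad 0\le d<2r .
\]
Use $4\cos^3z=3\cos z+\cos3z$ and
$\sum_d\cos((r-d)\theta)=\sin r\theta\cot\frac\theta2$. For
$\theta\neq2\pi/3$ and $\cos r\theta\neq0$ this gives
\[
F_r=-\frac1{8\sin\theta}\Big(4\cot\frac{3\theta}2
+\frac{3\cot\frac\theta2-\cot\frac{3\theta}2}{\cos^2r\theta}\Big).
\]
So $F_r$ depends on $r$ only through $\cos^2r\theta$.

Now let $a=\pm\sqrt2$, so that $\theta$ is $\pi/4$ or $3\pi/4$.
\begin{itemize}
\item If $r$ is odd, then $\cos^2r\theta=\frac12$ and $F_r=F_1$.
\item If $r\equiv2\pmod4$, then $h_r=0$. The moments in the proof of
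Proposition \ref{TOP}, like the top order terms in \cite{Z4}, carry the
factor $h_r^{j-2}$. They vanish for every $j\ge3$.
\item If $r\equiv0\pmod4$, then $\gamma^r$ is degenerate.
\end{itemize}
Hence for $j\geq3$ the top order terms of all the non-degenerate
iterates together give only one relation between $\rho_{2j-1}$ and
$\rho_{2j}$, just as they do for $a=-1$. The two values drop out of the
calculation in \cite[\S6.7.2]{Z4} when the denominator $(a^3-2a)^2$ is
cleared.

\end{document}
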